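\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title[Exact value of the Hausdorff measure]{Exact value and complete asymptotics of the Hausdorff measure for the Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J_n$ be the set of irrational numbers in $[0,1]$ whose partial quotients are at most $n$, and let $H_n$ be its Hausdorff measure in its own dimension. Tryniecki, Urba\'nski and Zdunik proved that $1-H_n\sim 6\ln n/(\pi^2n)$. We prove an exact formula for $H_n$, valid for every $n\ge2$, and deduce from it an asymptotic expansion to all orders. The expansion begins with
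\[
1-H_n=\frac{6}{\pi^2}\cdot\frac{\ln n-0.5914\ldots}{n}+O\Big(\frac{\ln^2n}{n^2}\Big),
\]
and its term of order $n^{-3}$ oscillates. So the measure, unlike the dimension, has no complete expansion in powers of $1/n$ and $\ln n$. For the piecewise linear analogue of the Gauss map we find $H_n$ in elementary terms for every $n\ge2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Gauss map $G(x)=\{1/x\}$ has the inverse branches
\[
g_j(x)=\frac1{j+x},\qquad j\in\N.
\]
For $n\ge2$, the first $n$ of them generate the Cantor set $J_n$ of irrationals with partial quotients at most $n$. Write $h_n$ for its Hausdorff dimension and $H_n$ for its $h_n$-dimensional Hausdorff measure.

The dimension is well understood. Hensley \cite{hensley} proved that $n(1-h_n)\to6/\pi^2$. Das, Fishman, Simmons and Urba\'nski \cite[Theorem 1.1]{dfsu} showed that there are constants $c_{i,j}$ such that, for every $p$,
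\begin{equation}\label{eq:dfsu}
h_n=1+\sum_{i=1}^{p-1}\sum_{j=0}^{i-1}c_{i,j}\frac{\ln^jn}{n^i}+O\Big(\frac{\ln^{p-1}n}{n^p}\Big).
\end{equation}
Less is known about the measure. Urba\'nski and Zdunik \cite{uz} proved that $H_n\to1$, and Tryniecki, Urba\'nski and Zdunik \cite{tuz} found the rate:
\begin{equation}\label{eq:tuz}
\lim_{n\to\infty}\frac{1-H_n}{(1-h_n)\ln n}=1 .
\end{equation}
To our knowledge this is the sharpest earlier result.

In this paper we compute $H_n$ itself. Let $m$ be the normalized Hausdorff measure on $J_n$, and put
\[
\alpha:=\min J_n=\frac{\sqrt{1+4/n}-1}2,\qquad \beta:=\max J_n=n\alpha .
\]
For $1\le k\le n$ and $s\in[0,1]$ define
\begin{equation}\label{eq:D}
D_n(k,s):=\Big(\frac1{k+s+\alpha}-\frac1{n+s+\beta}\Big)^{-h_n}\sum_{j=k}^n\int\frac{dm(x)}{(j+s+x)^{2h_n}} .
\end{equation}
The $j$-th integral equals $(j+s)^{-2h_n}\rho(g_j(s))$, where $\rho$ is the positive eigenfunction of the transfer operator with $\rho(0)=1$; see Section~\ref{sec:exact}. So $D_n$ is explicit in terms of $h_n$ and $\rho$.

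\begin{theoremA}
For every $n\ge2$,
\[
\frac1{H_n}=\max_{1\le k\le n}\ \max_{s\in J_n}D_n(k,s).
\]
If $n=2$, or if $n$ is sufficiently large, the maximum is attained at $s=\beta$. Moreover, $0.587<H_2<0.589$.
\end{theoremA}

We expect that $s=\beta$ is optimal for the finitely many remaining $n$ too, but we have not proved this.

To describe the asymptotics, let $u_*=3.51286\ldots$ be the solution $u>1$ of $2\ln u=u-1$, and set
\begin{align*}
C&:=\ln(u_*-1)+2-u_*\approx-0.5914,\\
B&:=\frac{12}{\pi^2}+\frac{18(4-u_*)}{\pi^4}+\frac{u_*^2+1}{u_*-1}\approx6.615,\qquad
A:=\frac{3u_*^3(u_*-2)}{\pi^2(u_*-1)^2}\approx3.157,\\
b&:=1-\frac2{u_*}+\frac{\frac3{\pi^2}(u_*-3)(u_*-1)+\frac{\pi^2}6(u_*^2-2u_*-1)}{u_*(u_*-2)}\approx1.840 .
\end{align*}
We write $\|x\|$ for the distance from $x$ to $\mathbb Z$.

\begin{theoremB}
Let $k_n$ maximize $D_n(k,\beta)$, and put $\theta_n:=k_n-(n/u_*-b)$. Then
\begin{equation}\label{eq:theta}
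\theta_n^2=\|n/u_*-b\|^2+O(n^{-1}\ln^2n),
\end{equation}
so for large $n$ the integer $k_n$ is adjacent to $n/u_*-b$. We have
\begin{equation}\label{eq:three}
-\ln H_n=(1-h_n)(\ln n+C)+\frac B{n^2}+O\Big(\frac{\ln n}{n^3}\Big).
\end{equation}
Furthermore, there are polynomials $P_i$, of degree at most $i$ in the first variable, such that for every $p\ge3$
\begin{equation}\label{eq:full}
\begin{aligned}
H_n=1&+\frac{P_1(\ln n)}n+\frac{P_2(\ln n)}{n^2}+\frac{P_3(\ln n)+A\theta_n^2}{n^3}\\
&+\sum_{i=4}^p\frac{P_i(\ln n,\theta_n)}{n^i}+O\Big(\frac{\ln^{p+1}n}{n^{p+1}}\Big).
\end{aligned}
\end{equation}
Here $P_1(X)=-\frac6{\pi^2}(X+C)$.
\end{theoremB}

It follows that $H_n$ is eventually increasing, and that the analogue of \eqref{eq:dfsu} for $H_n$ is false; see Corollary~\ref{cor:final}.

As in \cite{tuz}, we first treat the linear analogue of the Gauss system, whose maps are
\[
g_j(x)=\frac1j-\frac x{j(j+1)} .
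\]
We keep the same notation for it. Formula \eqref{eq:tuz} was proved in \cite{tuz} for this system as well.

\begin{theoremC}
For the linear system and every $n\ge2$, with $\alpha=2n/(2n^2+2n-1)$,
\[
H_n=\min_{1\le k\le n}\frac{\big(\frac1k-\frac{\alpha}{k(k+1)}-\alpha\big)^{h_n}}{\sum_{j=k}^n(j(j+1))^{-h_n}} .
\]
Moreover, $-\ln H_n=(1-h_n)(\ln n+C)+O(n^{-2})$.
\end{theoremC}

The computation of Hausdorff measure through intervals of maximal density was developed for self-similar sets by Marion \cite{marion}, Ayer and Strichartz \cite{as}, and Olsen \cite{olsen}. Our use of concavity to move endpoints is in the spirit of \cite{as}. The parameter $s$ records the distortion accumulated along the past, as in the classical Brod\'en--Borel--L\'evy formula and in Sullivan's scaling functions \cite{sullivan}. Blocks of consecutive first-generation intervals are the test sets in \cite{tuz}, and they appear in the positivity criterion of Miao and Wang \cite{mw}. Our main new step is a family of exact inequalities for the distribution of $m$, which hold for every $n$ and show that such blocks are extremal. They come from a fixed point argument and need no perturbation theory. Perturbation theory, in the manner of \cite{hensley,dfsu}, is used only for the asymptotics.

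\section{Preliminaries}

\subsection{Notation}
This section applies to both systems. We fix $n\ge2$ and write $J=J_n$, $h=h_n\in(0,1)$ and $\delta=1-h$. Let $I=[\alpha,\beta]$ be the convex hull of $J$. The maps $g_j$ are decreasing, so $\alpha=g_n(\beta)$ and $\beta=g_1(\alpha)$. The intervals $I_j:=g_j(I)$, $1\le j\le n$, are disjoint and ordered from right to left. We put
\[
F_k:=[\alpha,g_k(\alpha)],
\]
which is the convex hull of $I_k\cup\dots\cup I_n$. For a word $\omega\in\{1,\dots,n\}^r$ we write $g_\omega=g_{\omega_1}\circ\dots\circ g_{\omega_r}$, and we call $g_\omega(I)$ a basic interval of generation $r$. The transfer operator is
\[
\LL_{t,n}\phi:=\sum_{j=1}^n|g_j'|^t\,\phi\circ g_j .
\]
The following is standard; see \cite{MU}.

\begin{fact}\label{fact:conf}
We have $0<H_n<\infty$. The measure $m$ has no atoms and satisfies $\LL_{h,n}^*m=m$. If $\nu$ is a probability measure on $I$ with $\LL_{t,n}^*\nu=\nu$ for some $t>0$, then $t=h$ and $\nu=m$. The code of $m$-a.e.\ point contains every finite word over $\{1,\dots,n\}$ infinitely often.
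\end{fact}

For $s\in[0,1]$ we define, in the Gauss case,
\[
dm_s:=(1+sx)^{-2h}\,dm,\qquad d\ell_s:=(1+sx)^{-2}\,dx .
\]
In the linear case we put $m_s:=m$ and $d\ell_s:=dx$. For a nondegenerate interval $F\subset I$ let
\[
d_s(F):=m_s(F)/\ell_s(F)^h .
\]
In the Gauss case $(1+sg_j(x))(j+x)=(j+s)(1+g_j(s)x)$. Hence $g_j$ pulls $m_s$ and $\ell_s$ back to $(j+s)^{-2h}m_{g_j(s)}$ and $(j+s)^{-2}\ell_{g_j(s)}$. Thus, for both systems,
\begin{equation}\label{eq:scale}
d_s(g_j(F))=d_{g_j(s)}(F).
\end{equation}

\subsection{A density formula}
By the convex density theorem (\cite[Theorem 2.3]{falconer}; see also \cite[Section 2.2]{tuz}), for $m$-a.e.\ $x$ we have
\begin{equation}\label{eq:dens}
\frac1{H_n}=\lim_{\varepsilon\to0}\sup\Big\{\frac{m(F)}{|F|^h}: F\ni x\text{ a closed interval},\ 0<|F|\le\varepsilon\Big\}.
\end{equation}

\begin{lemma}\label{lem:dens}
$1/H_n=\sup\{d_s(F):s\in J,\ F\subset I\text{ a closed interval}\}$.
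\end{lemma}

\begin{proof}
Denote the supremum by $d^*$. By \eqref{eq:scale}, $d_0(g_\omega(F))=d_{s(\omega)}(F)$, where $s(\omega)=g_{\omega_r}\circ\dots\circ g_{\omega_1}(0)$. Also $d_s(F)\le e^{4|s-s'|}d_{s'}(F)$. Let $\varepsilon_r$ be the largest length of $g_\omega([0,1])$ over words of length $r$, so that $\varepsilon_r\to0$.

A short enough interval meets at most one basic interval $g_\omega(I)$ of generation $r$. Intersecting it with $g_\omega(I)$ preserves its mass, and $s(\omega)$ lies within $\varepsilon_r$ of $J$. So \eqref{eq:dens} gives $1/H_n\le e^{4\varepsilon_r}d^*$.

Conversely, let $s\in J$ have code $s_1s_2\dots$, and let $m(F)>0$. Then $F$ contains a basic interval $g_\upsilon(I)$. The code of a typical $x$ contains the word $s_r\dots s_1\upsilon$ infinitely often. Hence $x\in g_\omega(F)$ for arbitrarily long words $\omega$ with $|s(\omega)-s|\le\varepsilon_r$, and $1/H_n\ge e^{-4\varepsilon_r}d_s(F)$. Let $r\to\infty$.
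\end{proof}

\subsection{Two abstract results}

\begin{defi}
Let $(\nu,\ell)$ be a pair of finite measures on an interval $E$, where $\ell$ has a positive density. The \emph{slope} of $E$ is $\nu(E)/\ell(E)$. We call $E$ \emph{left-heavy} if
\[
\nu(E\cap(-\infty,x])\ge\frac{\nu(E)}{\ell(E)}\,\ell(E\cap(-\infty,x])\qquad\text{for all }x\in E,
\]
and \emph{right-heavy} if the same holds with $[x,\infty)$ in place of $(-\infty,x]$.
\end{defi}

\begin{lemma}\label{lem:union}
Suppose that an interval $E$ is partitioned into finitely many left-heavy intervals whose slopes do not increase from left to right. Then $E$ is left-heavy.
\end{lemma}

\begin{proof}
Plot $\nu(E\cap(-\infty,x])$ against $\ell(E\cap(-\infty,x])$. The graph lies above the polygon which starts at the origin and has the given slopes. This polygon is concave, so it lies above its chord.
\end{proof}

\begin{prop}\label{prop:reduce}
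Suppose that for all $s\in J$ and $1\le k<n$ the following hold for the pair $(m_s,\ell_s)$:
\begin{itemize}
\item[(L)] the interval $[\alpha,g_k(\beta)]$ is left-heavy;
\item[(R)] the interval $[g_{k+1}(\alpha),g_k(\alpha)]$ is right-heavy.
\end{itemize}
Then $1/H_n=\max_{1\le k\le n}\max_{s\in J}d_s(F_k)$.
\end{prop}

\begin{proof}
Denote the maximum by $d^\sharp$. By Lemma~\ref{lem:dens} it suffices to prove $d_s([x,y])\le d^\sharp$ for all $s\in J$ and $[x,y]\subset I$. We may shrink the interval so that $x,y\in J$. By continuity we may then assume that $x$ is a left endpoint and $y$ a right endpoint of basic intervals of some generation $r$. We argue by induction on $r$, for all $s\in J$ at once. For $r=0$ the interval is $F_1$.

Let $r\ge1$, $x\in I_l$ and $y\in I_k$, where $k\le l$. If $k=l$, apply \eqref{eq:scale} and the inductive hypothesis. If $k<l$, we move the two endpoints in turn.

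{\bf Step 1.} Put $x_1=g_k(\beta)=\min I_k$ and $\tau=\ell_s([\alpha,x])/\ell_s([\alpha,x_1])$. Using (L) in the second line, we get
\begin{align*}
\ell_s([x,y])&=(1-\tau)\,\ell_s([\alpha,y])+\tau\,\ell_s([x_1,y]),\\
m_s([x,y])&\le(1-\tau)\,m_s([\alpha,y])+\tau\, m_s([x_1,y]).
\end{align*}
Since $z\mapsto z^h$ is concave, $d_s([x,y])\le\max\{d_s([\alpha,y]),d_s([x_1,y])\}$. The interval $[x_1,y]$ lies in $I_k$, so it is covered by the case $k=l$.

{\bf Step 2.} Put $\tau'=\ell_s([y,g_k(\alpha)])/\ell_s([g_{k+1}(\alpha),g_k(\alpha)])$. By (R),
\begin{align*}
\ell_s([\alpha,y])&=(1-\tau')\,\ell_s(F_k)+\tau'\ell_s(F_{k+1}),\\
m_s([\alpha,y])&\le(1-\tau')\,m_s(F_k)+\tau' m_s(F_{k+1}).
\end{align*}
Concavity now gives $d_s([\alpha,y])\le d^\sharp$.
\end{proof}

\part{The piecewise linear analogue of the Gauss map}

\section{Exact value of the Hausdorff measure: The linear case}\label{sec:linear}

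Put $a_j=1/(j(j+1))$, so that $\sum_{j\le n}a_j^h=1$. Solving $\alpha=g_n(\beta)$ and $\beta=g_1(\alpha)$ gives
\[
\beta=1-\frac\alpha2,\qquad \alpha=\frac{2n}{2n^2+2n-1}\in\Big(\frac1{n+1},\frac4{11}\Big].
\]
Let $\lambda:=(1-2\alpha/3)^{-1}$.

\begin{lemma}\label{lem:2delta}
$2^\delta\le\lambda(1+\alpha/6)$.
\end{lemma}

\begin{proof}
Let $\varepsilon=1/(n+1)$ and $\Pi(q)=q/2+(1/2-\varepsilon)q^2$. Since $a_j^{-\delta}\ge4^\delta$ for $j\ge2$, we have $\Pi(2^\delta)\le\sum a_j^h=1$. Put $q(y)=(6+y)/(6-4y)$. It suffices to show that $\Pi(q(\alpha))\ge1$. For $n=2$ this value is $\Pi(7/5)=77/75$. For $n\ge3$ we have $\varepsilon\le1/4$, and
\[
\Pi(q(\alpha))\ge\Pi(q(\varepsilon))=1+\frac{\varepsilon(18-59\varepsilon-2\varepsilon^2)}{2(6-4\varepsilon)^2}>1.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:linear}
The linear system satisfies {\rm(L)} and {\rm(R)}.
\end{prop}

\begin{proof}
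Let $\nu$ be a non-atomic probability measure on $I$ such that
\begin{equation}\label{eq:lin}
\nu([\alpha,x])\ge\lambda(x-\alpha),\qquad \nu([x,\beta])\ge\beta-x\qquad(x\in I).
\end{equation}
Normalized Lebesgue measure on $I$ is an example. We claim that $\nu'=\LL_{h,n}^*\nu$ satisfies (L), (R) and \eqref{eq:lin}. The iterates of $\nu$ converge weakly to $m$, so the claim gives \eqref{eq:lin} for $m$. Applied with $\nu=m$, it then proves the proposition.

The intervals
\[
\Delta_j=[g_j(\beta),g_{j-1}(\beta))\quad(2\le j\le n),\qquad \Delta_j'=(g_{j+1}(\alpha),g_j(\alpha)]\quad(1\le j<n)
\]
consist of $I_j$ together with the gap on its right or on its left, respectively. Their slopes for $\nu'$ are
\[
a_j^{-\delta}\Big(1+\frac\alpha{j-1}\Big)^{-1}\le a_j^{-\delta}\qquad\text{and}\qquad a_j^{-\delta}\Big(1-\frac{2\alpha}{j+2}\Big)^{-1}\le\lambda a_j^{-\delta}.
\]
By \eqref{eq:lin}, subintervals of $I_j$ containing its left endpoint have slope at least $a_j^{-\delta}$, and those containing its right endpoint have slope at least $\lambda a_j^{-\delta}$. So $\Delta_j$ is left-heavy and $\Delta_j'$ is right-heavy. The latter is (R). The slope of $\Delta_j$ increases with $j$, so Lemma~\ref{lem:union} gives (L).

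The second inequality in \eqref{eq:lin} holds for $\nu'$ because all $\Delta_j'$ are right-heavy of slope at least $1$, and subintervals of $I_n$ containing its right endpoint have slope at least $1$.

For the first inequality, note that $[\alpha,g_1(\beta)]$ has slope $(1-2^{-h})/(\frac12-\frac34\alpha)$, which is at least $\lambda$ by Lemma~\ref{lem:2delta}. Together with (L), this settles $x\le g_1(\beta)$. For $x\in I_1$ we have
\[
\nu'([\alpha,x])\ge1-2^{-h}+2^\delta(x-g_1(\beta)).
\]
We have just seen that this affine function is at least $\lambda(x-\alpha)$ at $x=g_1(\beta)$. At $x=\beta$ the same comparison reads $2^\delta\le\frac{10}9\lambda$, which follows from Lemma~\ref{lem:2delta} since $\alpha\le4/11$. Hence the comparison holds on all of $I_1$.
\end{proof}

Propositions~\ref{prop:reduce} and~\ref{prop:linear} give the exact formula in Theorem~C. Its asymptotic statement is proved in Section~\ref{sec:locate}.

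\part{Exact value of the Hausdorff measure for the Gauss map}

In this part $g_j(x)=1/(j+x)$, and we also put $g_0(x)=1/x$. We have
\[
1/\alpha=n+\beta,\qquad 1/\beta=1+\alpha,\qquad 1-\beta=\alpha\beta<\alpha<1/n .
\]

\section{Distribution of the conformal measure}

Let $\mathcal P$ be the set of Borel probability measures $\nu$ on $I$ such that, for all $x\in I$ and $s\in[0,1]$,
\begin{align}
\nu([\alpha,x])&\ge x-\alpha,\label{eq:P1}\\
\int_{[x,\beta]}(1+sy)^{-2}\,d\nu(y)&\ge\ell_s([x,\beta]).\label{eq:P2}
\end{align}
This set is convex and weakly compact, and it contains normalized Lebesgue measure on $I$. By \eqref{eq:P1}, each $\nu\in\mathcal P$ is stochastically smaller than Lebesgue measure on $[\alpha,1+\alpha]$. By \eqref{eq:P2} with $s=0$, it is stochastically larger than Lebesgue measure on $[\beta-1,\beta]$. So for every continuous decreasing function $\phi$,
\begin{equation}\label{eq:sandwich}
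\int_\alpha^{1+\alpha}\phi(x)\,dx\le\int\phi\,d\nu\le\int_{\beta-1}^\beta\phi(x)\,dx .
\end{equation}

\begin{lemma}\label{lem:cell}
Let $\nu\in\mathcal P$, $0<t\le1$ and $w\ge1$. The interval $(\beta-1,\beta]$ is right-heavy for the pair $\big((w+x)^{-2t}d\nu,\,(w+x)^{-2}dx\big)$. Its slope $\Lambda(w)$ is a nondecreasing function of $w$.
\end{lemma}

\begin{proof}
Let $\pi_t$ and $\pi$ be the normalizations of these two measures. We must show that $\pi_t([x,\beta])\ge\pi([x,\beta])$. This is trivial for $x<\alpha$, so let $x\in I$. For $t=1$, bound the numerator of $\pi_1([x,\beta])$ from below by \eqref{eq:P2} with $s=1/w$, and its denominator from above by \eqref{eq:sandwich}. For $t<1$, the density $d\pi_t/d\pi_1$ is increasing, so $\pi_t([x,\beta])\ge\pi_1([x,\beta])$.

Thus $\pi_t$ is stochastically larger than $\pi$, whence
\[
\int\frac{d\pi_t(x)}{w+x}\le\int\frac{d\pi(x)}{w+x}=\frac12\Big(\frac1{w+\beta-1}+\frac1{w+\beta}\Big).
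\]
Since $\Lambda(w)=(w+\beta-1)(w+\beta)\int(w+x)^{-2t}d\nu$, we get
\[
\frac{\Lambda'(w)}{\Lambda(w)}=\frac1{w+\beta-1}+\frac1{w+\beta}-2t\int\frac{d\pi_t(x)}{w+x}\ge0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:left}
Let $\nu\in\mathcal P$, $0<t\le1$ and $\nu'=\LL_{t,n}^*\nu$. For $s\in[0,1]$ and $0\le k<n$, the interval $[\alpha,g_k(\beta))$ is left-heavy for the pair $\big((1+sx)^{-2t}d\nu',\ell_s\big)$.
\end{lemma}

\begin{proof}
For $1\le j\le n$, the decreasing map $g_j$ sends $(\beta-1,\beta]$ onto $[g_j(\beta),g_{j-1}(\beta))$. It pulls our pair back to the pair of Lemma~\ref{lem:cell} with $w=j+s$. So this interval is left-heavy and has slope $\Lambda(j+s)$. Apply Lemma~\ref{lem:union} to the intervals with $j=n,n-1,\dots,k+1$.
\end{proof}

\begin{prop}\label{prop:mP}
The measure $m$ belongs to $\mathcal P$.
\end{prop}

\begin{proof}
For $\nu\in\mathcal P$, the total mass of $\LL_{t,n}^*\nu$ is $\sum_{j\le n}\int(j+x)^{-2t}d\nu$. It is jointly continuous in $(t,\nu)$, strictly decreasing in $t$, and equal to $n$ at $t=0$. By \eqref{eq:sandwich}, at $t=1$ it is at most
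\[
\int_\beta^{n+\beta}z^{-2}\,dz=\frac1\beta-\alpha=1 .
\]
So there is a unique $t=t(\nu)\in(0,1]$ for which $T\nu:=\LL_{t,n}^*\nu$ is a probability measure, and the map $T$ is continuous.

We check that $T\nu\in\mathcal P$. The interval $[\alpha,g_0(\beta))=[\alpha,1+\alpha)$ has mass $1$ and length $1$. So Lemma~\ref{lem:left} with $k=0$ and $s=0$ gives \eqref{eq:P1} for $T\nu$.

Next let $\mu$ be the sum of the translates of $\nu$ by $1,\dots,n$. By \eqref{eq:P1} for $\nu$,
\[
\mu([1+\alpha,z])\ge z-(1+\alpha)\qquad\text{for }1+\alpha\le z\le n+\beta .
\]
We have $z^{2-2t}\ge1$ on this range, and $(z+s)^{-2}$ is positive and decreasing. Therefore, for $x\in I$,
\begin{align*}
\int_{[x,\beta]}\frac{d(T\nu)(y)}{(1+sy)^2}&=\int_{[1+\alpha,1/x]}\frac{z^{2-2t}}{(z+s)^2}\,d\mu(z)\\
&\ge\int_{1+\alpha}^{1/x}\frac{dz}{(z+s)^2}=\ell_s([x,\beta]).
\end{align*}
This is \eqref{eq:P2} for $T\nu$.

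By the Schauder--Tychonoff theorem, $T$ has a fixed point in $\mathcal P$. By Fact~\ref{fact:conf}, this fixed point is $m$.
\end{proof}

\section{The exact formula}\label{sec:exact}

\begin{proof}[Proof of the first assertion of Theorem~A]
Apply Lemma~\ref{lem:left} with $\nu=m$ and $t=h$. The cases $k\ge1$ give (L). The case $k=0$ says that $[\alpha,1+\alpha)$ is left-heavy for $(m_{s'},\ell_{s'})$, for every $s'\in[0,1]$. The decreasing map $g_k$ sends this interval onto $(g_{k+1}(\alpha),g_k(\alpha)]$. It pulls $m_s$ and $\ell_s$ back to constant multiples of $m_{s'}$ and $\ell_{s'}$, where $s'=g_k(s)$. This gives (R). Finally, the substitution $x=1/z$ shows that $d_s(F_k)=D_n(k,s)$, and Proposition~\ref{prop:reduce} applies.
\end{proof}

Note that $\rho(s):=m_s(I)$ satisfies $\rho(0)=1$ and
\[
\rho(s)=\sum_{j=1}^n\int(j+s+x)^{-2h}dm=\sum_{j=1}^n(j+s)^{-2h}\rho(g_j(s)),
\]
with equality term by term. This is the eigenfunction mentioned after \eqref{eq:D}.

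We shall need an approximate symmetry of $m$. Since $g_1\circ g_{j-1}=1-g_j$, every continuous $\phi$ satisfies
\begin{equation}\label{eq:sym}
\int\phi\,dm=\sum_{j=2}^n\int\frac{\phi(g_j(x))}{(j+x)^{2h}}\,dm+\sum_{j=2}^{n+1}\int\frac{\phi(1-g_j(x))}{(j+x)^{2h}}\,dm .
\end{equation}
In particular,
\begin{equation}\label{eq:M1}
M_1:=\int\Big(x-\frac12\Big)dm=\int\Big(\frac12-\frac1{n+1+x}\Big)\frac{dm(x)}{(n+1+x)^{2h}} .
\end{equation}

\begin{prop}\label{prop:two}
For $n=2$ we have $1/H_2=D_2(2,\beta)$ and $0.587<H_2<0.589$.
\end{prop}

\begin{proof}
Here $\alpha=(\sqrt3-1)/2$, $\beta=2\alpha$ and $h=0.5312805\ldots$; see \cite{jp}. Since $F_1=I$ and $F_2=g_2(I)$, formula \eqref{eq:scale} gives $1/H_2=\max_{s\in J}d_s(I)$ and $D_2(2,\beta)=d_\alpha(I)$. We show that $d_s(I)$ decreases on $[0,\beta]$.

Put $v=2x/\alpha-3\in[-1,1]$ and $\sigma=s\alpha/(2+3s\alpha)$. Then $\sigma$ increases with $s$, it satisfies $0\le\sigma<0.0956$, and
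\begin{equation}\label{eq:two}
d_s(I)=\alpha^{-h}(1-\sigma^2)^h\int(1+\sigma v)^{-2h}\,dm .
\end{equation}
With $q=2h+1$, the derivative in $\sigma$ is a negative multiple of
\[
Z:=\int(v+\sigma)(1+\sigma v)^{-q}\,dm .
\]

The integrand on the right of \eqref{eq:M1} is $\frac12(1+x)(3+x)^{-q}$. It increases on $I$, and its endpoint values give $0.0558<M_1<0.0573$. The function $x(2+x)^{-q-1}$ also increases on $I$, and is less than $0.0338$ there. By \eqref{eq:sym} and Jensen's inequality,
\begin{align*}
\int\Big(x-\frac12\Big)^2dm&=\int\frac{x^2\,dm}{2(2+x)^{q+1}}+\int\Big(\frac12-\frac1{3+x}\Big)\frac{1+x}{2(3+x)^q}\,dm\\
&<\frac{0.0338\cdot0.5573}2+0.0573\Big(\frac12-\frac1{3.5573}\Big)<0.022 .
\end{align*}
In terms of $v$, these bounds give
\[
0.0369<\int v\,dm<0.0452,\qquad \int v^2\,dm<0.566 .
\]
By convexity, $(1+\sigma v)^{-q}\ge1-q\sigma v$ and $|(1+\sigma v)^{-q}-1|\le2.41\,\sigma|v|$. Hence
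\[
Z\ge(1-q\sigma^2)\int v\,dm-\sigma\Big(2.41\int v^2dm-1\Big)>0.98\cdot0.0369-0.0956\cdot0.365>0 .
\]
This proves the first claim.

At $s=\alpha$ we have $\sigma=0.05577\ldots$, and Taylor's formula gives
\[
0\le(1+\sigma v)^{-2h}-1+2h\sigma v\le0.0041\,v^2 .
\]
So the integral in \eqref{eq:two} lies in $[0.9973,1.0002]$. As $\alpha^h(1-\sigma^2)^{-h}=0.5872\ldots$, the bounds on $H_2$ follow.
\end{proof}

\part{Asymptotics of the Hausdorff measure}

\section{Location of the maximum}\label{sec:locate}

This section treats both systems. In the linear case we take $s=0$. For both systems $n\delta$ has a finite positive limit; see \cite{hensley} and \cite[Section 1]{tuz}.

For $u>1$ let $Y$ be uniformly distributed on $[1,u]$, and put
\[
\Phi(\delta,u):=\delta\ln(u-1)+\ln\E Y^{-2\delta}.
\]
The substitution $z=N/y$ shows that, for $0<K<N$,
\begin{equation}\label{eq:model}
\ln\frac{\int_K^Nz^{-2h}\,dz}{(1/K-1/N)^h}=\delta\ln N+\Phi(\delta,N/K).
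\end{equation}
The function $\Phi$ is analytic, and $\Phi=\delta f(u)+2\delta^2V(u)+\cdots$, where
\[
f(u)=\ln(u-1)+2-\frac{2u\ln u}{u-1},\qquad V(u)=\operatorname{Var}(\ln Y)=1-\frac{u\ln^2u}{(u-1)^2}.
\]
Also $\Phi=\delta f(u)+O(\delta^2\ln^2u)$ as long as $\delta\ln u$ is bounded. The function $f$ tends to $-\infty$ at both ends of $(1,\infty)$, and $f'(u)=(2\ln u-u+1)/(u-1)^2$. So $f$ has a unique maximum, at $u_*$, and
\[
f(u_*)=C,\qquad f''(u_*)=-\frac{u_*-2}{u_*(u_*-1)^2}<0 .
\]
From now on we write
\[
K=k+s,\qquad N=n+1+s,\qquad u=N/K .
\]

\begin{lemma}\label{lem:rough}
Uniformly in $k$ and $s$,
\[
\ln d_s(F_k)=\delta\ln N+\Phi(\delta,u)+O\Big(\frac1{nk}+\frac1{n(n+1-k)}\Big).
\]
\end{lemma}

\begin{proof}
We compare mass and length with the two quantities in \eqref{eq:model}. In the Gauss case let $S_q:=\sum_{j=k}^n\int(j+s+x)^{-q}dm$. By \eqref{eq:sandwich} and Proposition~\ref{prop:mP}, $S_q$ lies between the integrals of $z^{-q}$ over $[K+\alpha,N+\alpha]$ and over $[K-\alpha,N-\alpha]$. So for $0<q\le3$,
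\begin{equation}\label{eq:Sq}
S_q=\Big(1+O\Big(\frac1{nk}\Big)\Big)\int_K^Nz^{-q}\,dz .
\end{equation}
The mass is $S_{2h}$, and the length satisfies
\begin{equation}\label{eq:length}
\frac{\ell_s(F_k)}{1/K-1/N}=\frac{1-(\alpha+1-\beta)/(N-K)}{(1+\alpha/K)(1-(1-\beta)/N)} .
\end{equation}

In the linear case, $a_j^h=(1+O(\delta/j))\int_j^{j+1}z^{-2h}dz$ and
\[
|F_k|=\frac1k-\frac1{n+1}-\alpha\Big(a_k+\frac{a_n}2\Big).
\]
It remains to note that $a_n\le a_k\le\big(\frac1k-\frac1{n+1}\big)\big(\frac1k+\frac1{n+1-k}\big)$.
\end{proof}

\begin{prop}\label{prop:locate}
If $(k,s)$ maximizes $d_s(F_k)$, then $u\to u_*$ as $n\to\infty$. Moreover,
\[
-\ln H_n=\delta(\ln n+C)+O(n^{-2}).
\]
In the Gauss case, $s=\beta$ for all large $n$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:rough} gives $\ln d_s(F_k)=\delta(\ln n+f(u)+O(1))$ uniformly. Comparing with $k=\lfloor n/u_*\rfloor$, we see that at a maximizer $u$ stays in a compact subset of $(1,\infty)$. On such a set both $k$ and $n+1-k$ are comparable to $n$, so
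\[
\ln d_s(F_k)=\delta(\ln n+f(u))+O(n^{-2}).
\]
The first two assertions follow.

In the Gauss case, fix the maximizing $k$ and let $s$ range over $[0,1]$. Differentiating \eqref{eq:D} and using \eqref{eq:Sq}, we obtain
\begin{align*}
\frac1h\,\frac{\partial}{\partial s}\ln D_n(k,s)&=\frac1{K+\alpha}+\frac1{N-1+\beta}-\frac{2S_{2h+1}}{S_{2h}}\\
&=\frac2N\Big(\E Y-\frac{\E Y^{1-2\delta}}{\E Y^{-2\delta}}\Big)+O(n^{-3})\\
&=\frac{4\delta}N\operatorname{Cov}(Y,\ln Y)+O(n^{-3}).
\end{align*}
The covariance is positive and continuous in $u$, and $\delta/N$ is comparable to $n^{-2}$. So the derivative is positive for large $n$, and the maximum over $J$ is attained at $\beta$.
\end{proof}

This completes the proofs of Theorems~A and~C. The rest of the paper concerns the Gauss system.

\section{Transfer operators and the moments of $m$}

Put $\eta=1/n$ and $\xi=(\ln n)/n$. Call a sequence \emph{regular} if, for every $p$, it equals $Q(\eta,\xi)+O(\xi^p)$ for some polynomial $Q$. Regular sequences form a ring, which is closed under composition with functions analytic at the limit of the sequence. By \eqref{eq:dfsu}, $n\delta$ is regular, with limit $6/\pi^2$. The sequences $n^{2\delta}=\exp(2\xi\cdot n\delta)$, $\beta=n\alpha$ and $n(1-\beta)=\beta^2$ are regular too.

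Let $\mathcal A$ be the Banach space of functions holomorphic in the disc $|z-1|<3/2$ and continuous on its closure. We use two known facts. First, by Mayer \cite{mayer}, the operators $\LL_t:=\LL_{t,\infty}$ are compact on $\mathcal A$ and holomorphic in $t$ for $\operatorname{Re}t>1/2$. The fixed points of $\LL_1$ are the multiples of $1/(1+z)$. Second, the Euler--Maclaurin formula gives, as $w\to\infty$,
\begin{equation}\label{eq:hurwitz}
\sum_{j\ge0}(w+j+x)^{-q}=\frac{w^{1-q}}{q-1}+\sum_{i=1}^p\frac{(-1)^i(q)_{i-1}}{i!}\,\frac{B_i(x)}{w^{q+i-1}}+O(w^{-q-p}).
\end{equation}
This is uniform for $x\in[0,1]$ and for $q$ in compact subsets of $(1,\infty)$. Here $B_i$ are the Bernoulli polynomials and $(q)_i$ is the rising factorial.

\begin{lemma}\label{lem:moments}
For every $\phi\in\mathcal A$, the sequence $n\big(\int\phi\,dm-\int_0^1\phi\,dx\big)$ is regular. The sequence $n^2M_1$ is regular as well.
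\end{lemma}

\begin{proof}
By the Fredholm alternative, the range of $\mathrm{Id}-\LL_1$ has codimension one. It consists of functions with zero integral over $[0,1]$, so it contains all such functions. Hence $\phi-\int_0^1\phi\,dx=\psi-\LL_1\psi$ for some $\psi\in\mathcal A$. Since $\LL_{h,n}^*m=m$,
\begin{equation}\label{eq:boot}
n\Big(\int\phi\,dm-\int_0^1\phi\,dx\Big)=\int n(\LL_{h,n}\psi-\LL_1\psi)\,dm .
\end{equation}
Write
\[
\LL_{h,n}\psi-\LL_1\psi=(\LL_h-\LL_1)\psi-\sum_{j>n}(j+x)^{-2h}\,\psi\Big(\frac1{j+x}\Big).
\]
Expand the first term in powers of $\delta$. In the second, expand $\psi$ at $0$ and apply \eqref{eq:hurwitz} with $w=n+1$. For every $p$ we find that, uniformly on $[0,1]$,
\[
n(\LL_{h,n}\psi-\LL_1\psi)=\sum_ic_i(n)\,\phi_i+O(\xi^p).
\]
Here the sum is finite, the sequences $c_i(n)$ are regular, and the functions $\phi_i\in\mathcal A$ do not depend on $n$.

Suppose that, for every $\phi\in\mathcal A$, the integral $\int\phi\,dm$ is a polynomial in $\eta,\xi$ up to $O(\xi^p)$. This is trivial for $p=0$. Then the same is true of \eqref{eq:boot}, and so the supposition holds with $p+1$ in place of $p$. Induction proves the first assertion. The second follows on expanding the integrand in \eqref{eq:M1} in powers of $(1+x)/n$.
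\end{proof}

\section{The complete expansion. Final conclusion}

\begin{proof}[Proof of Theorem~B]
By Proposition~\ref{prop:locate}, for large $n$ we have $1/H_n=D_n(k_n,\beta)$. We may therefore take $s=\beta$ and restrict $u$ to a small neighbourhood of $u_*$.

{\bf Step 1.} Expansion of $D_n(k,\beta)$. Let $M_i=\int B_i\,dm$. Applying \eqref{eq:hurwitz} with $w=K$ and $w=N$, we get
\[
\frac{S_{2h}}{\int_K^Nz^{-2h}dz}=1+\sum_{i=1}^p\frac{(-1)^i(2h-1)_i}{i!}\cdot\frac{M_i}{N^i}\cdot\frac{u^{2h+i-1}-1}{u^{2h-1}-1}+O(n^{-p-1}).
\]
Since $\int_0^1B_i\,dx=0$, Lemma~\ref{lem:moments} shows that $n^3M_i/N^i$ is regular for every $i\ge1$. Next, substitute $K=N/u$ in \eqref{eq:length}. That ratio becomes a power series in $\eta$ with coefficients analytic in $u$, beginning with
\[
1-\frac{u^2+1}{u-1}\,\eta^2+O(\eta^3).
\]
Combining these two expansions with \eqref{eq:model}, we obtain for every $p$
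\begin{equation}\label{eq:exp}
\frac{\ln D_n(k,\beta)}\delta=\ln N+f(u)+\eta f_1(u)+\eta\sum_{1\le i+j<p}\eta^i\xi^jf_{i,j}(u)+O(\eta\xi^p).
\end{equation}
The functions $f_{i,j}$ are analytic, and
\[
f_1(u)=\frac{12}{\pi^2}V(u)+\frac{\pi^2}6\cdot\frac{u^2+1}{u-1}.
\]

{\bf Step 2.} The optimal $k$. Put $\mathcal F_n=f+\eta f_1+\eta^2f_{1,0}+\eta\xi f_{0,1}$, so that
\[
\ln D_n(k,\beta)=\delta\ln N+\delta\mathcal F_n(u)+O(\eta^2\xi^2).
\]
Near $u_*$ the functions $\mathcal F_n$ are uniformly strictly concave. By the implicit function theorem, their maximum point $\hat u$ is an analytic function of $(\eta,\xi)$, and
\[
\hat u=u_*+u_1\eta+O(\eta\xi),\qquad u_1=-f_1'(u_*)/f''(u_*).
\]
From $2\ln u_*=u_*-1$ we get $V(u_*)=1-u_*/4$ and $V'(u_*)=(u_*-3)/(4(u_*-1))$. The definition of $b$ then reads
\[
u_1=2u_*+u_*^2(b-1).
\]

The values of $u$ that correspond to integers $k$ are spaced $O(\eta)$ apart. So at $k=k_n$ we have $(u-\hat u)^2=O(\eta^2+\eta\xi^2)=O(\eta^2)$, and $\theta_n$ is bounded. For $k=n/u_*-b+\theta$ with $\theta$ bounded,
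\begin{equation}\label{eq:u}
u=u_*\,\frac{1+(1+\beta)\eta}{1+u_*(\beta-b+\theta)\eta}=u_*+(u_1-u_*^2\theta)\eta+O(\eta^2).
\end{equation}
Thus $u-\hat u=-u_*^2\theta\eta+O(\eta\xi)$. Since $A=-3u_*^4f''(u_*)/\pi^2$, it follows that
\begin{equation}\label{eq:quad}
\ln D_n(k,\beta)=\delta\ln N+\delta\mathcal F_n(\hat u)-A\theta^2\eta^3+O(\eta^2\xi^2).
\end{equation}
The first two terms do not depend on $k$. Comparing $k_n$ with the integer nearest to $n/u_*-b$ gives \eqref{eq:theta}.

{\bf Step 3.} Conclusion. We have $\ln N=\ln n+2\eta+O(\eta^2)$ and $\mathcal F_n(\hat u)=C+\eta f_1(u_*)+O(\eta\xi)$. So \eqref{eq:quad} gives \eqref{eq:three}, because $B=\frac6{\pi^2}(2+f_1(u_*))$.

By \eqref{eq:u}, $u$ is a power series in $\eta$ whose coefficients are polynomials in $\theta$. Insert it in \eqref{eq:exp}, and use $\delta=\eta\cdot n\delta$ and $\delta\ln n=\xi\cdot n\delta$. This expands $\ln D_n(k,\beta)$ to all orders in $\eta$ and $\xi$, uniformly for bounded $\theta$, with coefficients polynomial in $\theta$ and no constant term. The computation leading to \eqref{eq:quad} shows that the only term of total degree at most $3$ which involves $\theta$ is $-A\theta^2\eta^3$. Taking $\theta=\theta_n$ and exponentiating, we obtain \eqref{eq:full}. The formula for $P_1$ follows from \eqref{eq:three}.
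\end{proof}

\begin{cor}\label{cor:final}
For all large $n$ we have $H_{n+1}>H_n$. No finite linear combination of the functions $n^{-i}\ln^jn$ approximates $H_n$ with error $o(n^{-3})$.
\end{cor}

\begin{proof}
By \eqref{eq:full},
\[
H_{n+1}-H_n=\frac6{\pi^2}\cdot\frac{\ln n+C-1}{n^2}+O\Big(\frac{\ln^3n}{n^3}\Big),
\]
which is positive for large $n$.

Suppose that an approximation as in the statement exists. By \eqref{eq:full}, $\theta_n^2$ is then, up to $o(1)$, a finite linear combination of functions $n^i\ln^jn$. Being bounded, it must converge. But $u_*=e^{(u_*-1)/2}$ and $u_*\ne1$, so $u_*$ is transcendental by the Hermite--Lindemann theorem. Hence the sequence $\|n/u_*-b\|$ is dense in $[0,1/2]$, which contradicts \eqref{eq:theta}.
\end{proof}

\end{document}
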